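\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\rst{{\rm rist}}
\def\Fix{{\rm Fix}}
\def\Alt{{\rm Alt}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\leqf{\leq_{\rm f}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\mean{{\mathsf M}}
\def\eps{\varepsilon}

\begin{document}
\title{\Large\bf On stationary random subgroups of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garrido and Wilson showed that a subgroup of a branch group with finitely many conjugates contains derived subgroups of rigid stabilizers wherever it acts non-trivially. We prove this for stationary random subgroups of countable weakly branch groups, with bounds independent of the random walk, and we prove an analogue for stationary positive definite functions. It follows that stationarity implies invariance in a large class of branch groups, including the first Grigorchuk group and the Gupta--Sidki groups. We also construct a finitely generated branch group for which this implication fails for every non-degenerate random walk.
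\end{abstract}

\section{Introduction}

Much of the theory of branch groups rests on Grigorchuk's theorem \cite[Theorem 4]{Gr} that each non-trivial normal subgroup contains the derived subgroup of the rigid stabilizer of some layer. Conclusions of this kind have since been reached from several hypotheses weaker than normality. Our main result, Theorem \ref{main}, assumes only that the law of a random subgroup is preserved on average under conjugation.

Let $T$ be a rooted tree in which each vertex of the $n$th layer $L_n$ has $m_n$ children, where $2\leq m_n<\infty$. We write $T_v$ for the subtree rooted at $v$, put $L_n(v)=L_n\cap T_v$, and denote by $\partial T$ the compact space of rays from the root. Let $G$ be a group of automorphisms of $T$ that is transitive on each layer. The {\em rigid stabilizer} $\rst_G(v)$ consists of the elements of $G$ acting trivially outside $T_v$. For $X\subseteq L_n$ put $\rst_G(X)=\prod_{v\in X}\rst_G(v)$, and put $\rst_G(n)=\rst_G(L_n)$. The group $G$ is {\em weakly branch} if all subgroups $\rst_G(n)$ are non-trivial, and {\em branch} if they all have finite index. For $n$ at least the level of $v$ we write
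$$D_n(v)=\rst_G(L_n(v))'.$$
These subgroups decrease as $n$ increases. Garrido and Wilson \cite[Theorem 1.2]{GW} extended Grigorchuk's theorem as follows.

\begin{thm}\label{GW}
Let $G$ be a branch group, $H$ a subgroup of finite index and $K\triangleleft H$. If $n$ is large enough, then some $H$-invariant set $X\subseteq L_n$ satisfies
$$\rst_G(X)'\leq K,\qquad K\cap\rst_G(L_n\setminus X)=[K,\rst_G(L_n\setminus X)]=1,$$
and hence $K\cap\rst_G(n)'=\rst_G(X)'$.
\end{thm}

Zheng \cite[Corollary 1.5]{Zh} proved that an invariant random subgroup $K$ of a countable weakly branch group almost surely contains some $D_n(u)$ for each vertex $u$ lying on no ray fixed by $K$. The case of finitary regular branch groups is due to Bencs and T\'oth \cite{BT}. Le Boudec and Matte Bon \cite{LM} proved the same for uniformly recurrent subgroups, and showed that each confined subgroup contains some $\rst_G(u)'$. Both \cite{Zh} and \cite{LM} rely on commutator lemmas for general groups of homeomorphisms.

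Let $G$ be countable. A probability measure $\mu$ on a subgroup $H$ is {\em non-degenerate} if its support generates $H$ as a semigroup. A random subgroup $K$ of $G$ is {\em $\mu$-stationary} if $sKs^{-1}$ has the same law as $K$ when $s$ has law $\mu$ and is independent of $K$. Examples are the subgroups normalized by $H$ and the invariant random subgroups. Moreover every non-empty closed invariant set of subgroups carries a stationary measure. There is no general commutator lemma in this setting: Cascioli, Gilabert Vio and Silva \cite{CGS} found non-trivial abelian stationary random subgroups of Thompson's group $F$. Nevertheless we shall prove the following.

\begin{thm}\label{main}
Let $G$ be a countable weakly branch group and let $H$ be a subgroup containing a non-trivial normal subgroup of $G$, for example a subgroup of finite index. For each vertex $v$ and each $\eps>0$ there is an integer $n$ such that
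\begin{equation}\label{eqmain}
\PP\bigl(g\in K\ \hbox{and}\ D_n(v)\not\leq K\bigr)\leq\eps
\end{equation}
whenever $g\in G$ moves $v$ and $K$ is a random subgroup of $G$ that is stationary for some non-degenerate probability measure on $H$.

Consequently each such $K$ almost surely has the following property\/$:$ if a vertex $u$ lies on no ray fixed by $K$, then $D_n(u)\leq K$ for all sufficiently large $n$.
\end{thm}

No condition of symmetry, finite moment or finite entropy is imposed, and the integer $n$ in (\ref{eqmain}) depends only on $G$, $H$, $v$ and $\eps$. The condition on $u$ is necessary, since $D_n(u)$ fixes no ray through $u$. If $H$ fixes no ray then the condition on $H$ is necessary too, as we see on taking $K=H$. Theorem \ref{GW} is recovered in Remark \ref{recover}.

We deduce Theorem \ref{main} from a more general result. A positive definite function $\varphi$ is {\em $\mu$-stationary} if $\varphi(g)=\sum_s\mu(s)\varphi(s^{-1}gs)$ for all $g$. Such functions were studied by Hartman and Kalantar \cite{HK} and by Boutonnet and Houdayer \cite{BH}. A stationary random subgroup $K$ gives the example $g\mapsto\PP(g\in K)$.

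\begin{thm}\label{pd}
Let $G$, $H$, $v$ and $\eps$ be as in Theorem {\rm\ref{main}}. All sufficiently large integers $n$ have the following property. Let $\pi$ be a unitary representation of $G$ and $\xi$ a vector with $\|\xi\|\leq1$, and suppose that $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ is stationary for some non-degenerate probability measure on $H$. Let $p$ be the projection onto the space of vectors fixed by $D_n(v)$. Then
$$|\varphi(g)-\langle\pi(g)p\,\xi,\xi\rangle|\leq\eps\quad\hbox{for all $g\in G$ that move $v$.}$$
\end{thm}

Two consequences appear at the end of Section \ref{proofs}. For finitely generated branch groups we strengthen the result of \cite{LM} on confined subgroups, and we show that countable branch groups act essentially freely on all their non-trivial $\mu$-boundaries.

For irreducible lattices in many Lie groups of higher rank, and for suitable $\mu$, stationary positive definite functions are invariant under conjugation \cite{BH}. In Section \ref{application} we consider whether branch groups behave in the same way. Write $\Fix(S)$ for the set of rays fixed by $S\subseteq G$, and $K^0$ for the group of elements of $K$ that act trivially on a neighbourhood of $\Fix(K)$. Recall that the {\em section} of $g$ at $v$ is the map $T_v\to T_{gv}$ induced by $g$, the two subtrees being identified in the usual way. If $G$ is a {\em regular} branch group, then $(m_n)$ is constant and there is a subgroup $B$ of finite index such that, for each $n$, every automorphism fixing $L_n$ whose sections at $L_n$ lie in $B$ belongs to $G$.

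\begin{thm}\label{stiff}
Let $G$ be a countable branch group, $H$ a subgroup of finite index and $\mu$ a non-degenerate probability measure on $H$.
\begin{enumerate}
\item[\rm(a)] If $K$ is a $\mu$-stationary random subgroup of $G$, then the law of $K^0$ is $H$-invariant.
\item[\rm(b)] Suppose that either {\rm(i)} the topological boundary of $\Fix(g)$ is countable for each $g\in G$, or {\rm(ii)} $G$ is regular branch and each element has only finitely many distinct sections. Then all $\mu$-stationary random subgroups of $G$ and all $\mu$-stationary positive definite functions on $G$ are $H$-invariant.
\end{enumerate}
\end{thm}

Condition (i) holds for all spinal groups, since in such a group each element has non-trivial sections all along only finitely many rays. In particular it holds for the first Grigorchuk group and the Gupta--Sidki groups. We do not characterize the branch groups satisfying the conclusion of (b), but we show that some hypothesis is needed.

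\begin{thm}\label{example}
There is a finitely generated just infinite branch group $G$ such that, for every non-degenerate probability measure on $G$, there are a stationary random subgroup and a stationary positive definite function that are not invariant.
\end{thm}

\section{Preliminaries and proofs of Theorems \ref{main} and \ref{pd}}\label{proofs}

\noindent{\bf Notation.} \ Groups act on the left, $g^s=s^{-1}gs$ and $[g,s]=g^{-1}g^s$. The symbol $\leqf$ indicates a subgroup of finite index, and $H_k$ is the pointwise stabilizer of $L_k$ in $H$. Unless otherwise stated, $G$ is a countable weakly branch group.

\begin{rem}\label{orbits}
If $H\leqf G$ then $H$ has at most $|G:H|$ orbits on each layer. So the closures of the $H$-orbits partition $\partial T$ into finitely many closed sets, and these sets are therefore open.
\end{rem}

Our first lemma supplies the algebraic information that we need.

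\begin{lem}\label{rigid}
Let $1\neq N\triangleleft G$, and put $R_v=N\cap\rst_G(v)$ for each vertex $v$. Then $R_v$ fixes no ray through $v$. Given $v$ and an integer $j$, the following hold for all large $n$\/$:$
\begin{enumerate}
\item[\rm(a)] each orbit of $R_v$ on $L_n(v)$ has more than $j$ points\/$;$
\item[\rm(b)] $D_n(v)\leq R_v$, and each complex representation of $R_v$ of degree at most $j$ is trivial on $D_n(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\in N$ moves $u$, then $[x,y]=[x,[a,y]]\in N$ for all $x,y\in\rst_G(u)$. This is Grigorchuk's argument, and it shows that each non-trivial normal subgroup contains $\rst_G(n)'$ for all large $n$. A non-trivial element of $\rst_G(v)$ moves some vertex $u$ of $T_v$ and so does not centralize $\rst_G(u)$. Thus all rigid stabilizers are non-abelian. Hence all groups $R_v$ are non-trivial, and by the same argument they are non-abelian. For each $k$, the group $N^{(k)}=\prod_{u\in L_k}R_u'$ is therefore a non-trivial normal subgroup of $G$. It fixes no ray, because the $G$-orbits in $\partial T$ are dense. The first assertion follows.

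(a) Suppose that a ray $x$ through $v$ has a finite $R_v$-orbit. Choose a vertex $u$ of $T_v$ that lies on $x$ but on no other ray of this orbit. Then $R_u$ fixes $x$, which is impossible. So all these orbits are infinite, and K\"onig's lemma gives (a).

(b) Choose $k$ so that each $R_v$-orbit in $L_k(v)$ has more than $j^2$ points. Let $\sigma$ be a representation of $R_v$ of degree at most $j$, and let $Z$ be the set of $u\in L_k(v)$ with $\sigma(R_u)$ non-abelian. For $u\in Z$ choose non-commuting matrices $a_u,b_u\in\sigma(R_u)$. Since $b_u$ commutes with $a_w$ for $w\neq u$, the matrices $a_u$ are linearly independent, and so $|Z|\leq j^2$. As $Z$ is $R_v$-invariant, it is empty. For large $n$, independent of $\sigma$, we have $\rst_G(n)'\leq N^{(k)}$, and then $D_n(v)\leq\prod_{u\in L_k(v)}R_u'\leq\ker\sigma$.
\end{proof}

A function $f$ on $H$ is {\em $\mu$-harmonic} if $f(x)=\sum_s\mu(s)f(xs)$ for all $x$. The next lemma goes back to Furstenberg \cite{Fu}.

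\begin{lem}\label{hit}
Let $\mu$ be non-degenerate on $H$ and let $\Lambda\leqf H$. There is a probability measure $\mu'$ with support $\Lambda$ such that each bounded $\mu$-harmonic function on $H$ is $\mu'$-harmonic.
\end{lem}

\begin{proof}
The right random walk from $1$ with steps of law $\mu$ induces an irreducible Markov chain on the finitely many cosets $\Lambda h$. So it returns to $\Lambda$ almost surely. Let $\mu_\ast$ be the law of its position at the first return. By optional stopping, bounded $\mu$-harmonic functions are $\mu_\ast$-harmonic. Cutting paths at their visits to $\Lambda$ shows that $\mu_\ast$ is non-degenerate on $\Lambda$. Take $\mu'=\sum_{i\geq1}2^{-i}\mu_\ast^{*i}$.
\end{proof}

We write $\mu_k$ for the measure obtained when $\Lambda=H_k$. Applying the lemma to functions of the forms $s\mapsto\varphi(g^s)$ and $s\mapsto\PP(sKs^{-1}\in E)$, we see that $\mu$-stationarity implies $\mu_k$-stationarity.

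Stationarity need not pass to subgroups of infinite index, such as rigid stabilizers. To overcome this we compare two random walks that agree modulo such a subgroup. Let $\Lambda$ be a countable group, $\mu$ a probability measure with support $\Lambda$, and $R\triangleleft\Lambda$. Let $s_1,s_2,\dots$ be independent with law $\mu$, and let $\cF$ be the $\sigma$-algebra generated by the cosets $s_iR$. Let $(s_i')$ be a copy of $(s_i)$ that is conditionally independent of it given $\cF$, so that $s_i'R=s_iR$. Put
$$w_i=s_i\cdots s_1,\qquad w_i'=s_i'\cdots s_1',\qquad r_i=w_i^{-1}w_i'\in R.$$
We call $(r_i)$ the {\em difference sequence} of $(\Lambda,\mu,R)$. Each bounded function $f$ from $\Lambda$ to a Hilbert space satisfies
\begin{equation}\label{square}
\EE\,\bigl\|\EE(f(w_i)\mid\cF)\bigr\|^2=\EE\,\langle f(w_i'),f(w_i)\rangle.
\end{equation}

The {\em mean} $\mean_R(\psi)$ of a positive definite function $\psi(a)=\langle U(a)\zeta,\zeta\rangle$ on $R$ is the squared norm of the projection of $\zeta$ onto the space of $R$-fixed vectors. If $\gamma$ is a symmetric probability measure with support $R$, then the powers of $\sum_a\gamma(a)U(a)$ converge strongly to this projection, by the spectral theorem. Thus $\mean_R(\psi)=\lim_t\sum_a\gamma^{*t}(a)\psi(a)$. In particular, means commute with integrals of bounded families.

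\begin{lem}\label{average}
With this notation the following assertions hold.
\begin{enumerate}
\item[\rm(a)] Let $U$ be a unitary representation of $\Lambda$, let $\zeta$ be a vector, and put $\eta_i=\EE(U(w_i)\zeta\mid\cF)$. Then $\EE\|\eta_i\|^2$ converges, and $\EE\|U(a)\eta_i-\eta_i\|^2\to0$ for each $a\in R$.
\item[\rm(b)] If $\psi$ is a $\mu$-stationary positive definite function on $R$, then $\lim\EE\,\psi(r_i)\leq\mean_R(\psi)$.
\item[\rm(c)] If $u$ is a point of a finite $\Lambda$-set, then $\lim\PP(r_iu=u)\leq1/|Ru|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a coset $C$ of $R$, write $\mu_C$ for the normalized restriction of $\mu$ to $C$. Then $\eta_{i+1}=\sum_s\mu_C(s)U(s)\eta_i$ with $C=s_{i+1}R$, and so
$$\|\eta_i\|^2-\|\eta_{i+1}\|^2=\tfrac12\sum_{s,t}\mu_C(s)\mu_C(t)\,\|U(s)\eta_i-U(t)\eta_i\|^2.$$
The event $C=R$ is independent of $\eta_i$. Hence, for $a\in R$,
$$\EE\|\eta_i\|^2-\EE\|\eta_{i+1}\|^2\geq\mu(1)\mu(a)\,\EE\|U(a)\eta_i-\eta_i\|^2,$$
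and (a) follows.

Now let $B=\sum_a\gamma(a)U(a)$ for any probability measure $\gamma$ on $R$. From (a) we have $\EE\|B\eta_i-\eta_i\|^2\to0$. So (\ref{square}) and Jensen's inequality give
\begin{equation}\label{jensen}
\lim\EE\,\langle U(r_i)\zeta,\zeta\rangle=\lim\EE\|B\eta_i\|^2\leq\sup_i\EE\|BU(w_i)\zeta\|^2.
\end{equation}

(b) The extension of $\psi$ by zero is positive definite on $\Lambda$, so it has the form $\langle U(\cdot)\zeta,\zeta\rangle$. By stationarity the right side of (\ref{jensen}) is $\|B\zeta\|^2$, and this can be made arbitrarily close to $\mean_R(\psi)$.

(c) Let $U$ be the permutation representation, $\zeta$ the basis vector corresponding to $u$, and $B$ the average of the finite group $U(R)$. For each $w\in\Lambda$ we have $\|BU(w)\zeta\|^2=1/|Rwu|=1/|Ru|$.
\end{proof}

Until Theorem \ref{pd} has been proved we keep the notation of its statement, with $\varphi$ stationary for $\mu$ and $v\in L_l$. Fix a non-trivial normal subgroup $N$ of $G$ contained in $H$ and define the groups $R_u$ as in Lemma \ref{rigid}. Thus $R_u\triangleleft H_k$ for $u\in L_k$, and $hR_uh^{-1}=R_{hu}$ for $h\in G$.

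Let $\cM$ be the von Neumann algebra generated by $\pi(G)$. For $x\in\cM$ write $x^s=\pi(s)^{-1}x\pi(s)$ and $\omega_\alpha(x)=\langle x\alpha,\alpha\rangle$. By ultraweak continuity, $\omega_\xi(x)=\sum_s\mu_k(s)\,\omega_\xi(x^s)$ for all $x\in\cM$. Let $\cV_k$ be the space of vectors $y\xi$ with $y\in\cM$ commuting with $\pi(H_k)$. Then
\begin{equation}\label{stat}
\langle x\alpha,\beta\rangle=\sum_s\mu_k(s)\langle x^s\alpha,\beta\rangle\qquad(x\in\cM;\ \alpha,\beta\in\cV_k).
\end{equation}

The next lemma adapts a familiar use of the Cauchy--Schwarz inequality in the theory of characters (see for example \cite{Be}).

\begin{lem}\label{cs}
Let $u\in L_k$ and $h\in G$, and let $(r_i)$ be the difference sequence of $(H_k,\mu_k,R_u)$. There are random elements $c_i\in R_{h^{-1}u}$ such that
$$|\langle\pi(h)\alpha,\beta\rangle|^2\leq\EE\,\langle\pi(c_ir_i)\alpha,\alpha\rangle$$
for all $i$ and all $\alpha,\beta\in\cV_k$ with $\|\beta\|\leq1$.
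\end{lem}

\begin{proof}
Put $f(w)=\pi(h^w)\alpha$. By (\ref{stat}) we have $\langle\pi(h)\alpha,\beta\rangle=\EE\,\langle\EE(f(w_i)\mid\cF),\beta\rangle$. By (\ref{square}) the squared modulus of this is at most $\EE\,\langle\pi([h^{w_i},r_i])\alpha,\alpha\rangle$. Take for $c_i$ the conjugate of $r_i^{-1}$ by $h^{w_i}$, and note that $h^{w_i}$ acts on $L_k$ as $h$ does.
\end{proof}

Let $A$ be the von Neumann algebra generated by $\pi(R_v)$, and let $z$ be its largest finite central projection. Since $\pi(H_l)$ normalizes $A$, it commutes with $z$. Part (b) of the next lemma is the main step: the infinite part of $A$ makes no contribution to $\varphi(g)$ when $g$ moves $v$. For arguments related to part (a), see \cite[Lemma 2.1]{BH} and \cite{BA}.

We use the standard form of $A$ (see \cite[Lemma 2.10 and Theorem 3.2]{Ha}). This is a representation of $A$ on a Hilbert space with a self-dual cone, in which each positive normal functional $\rho$ is represented by a unique vector $\hat\rho$ of the cone. One has $\|\hat\rho-\hat\sigma\|^2\leq\|\rho-\sigma\|$. Moreover the automorphism group of $A$ is implemented by a unitary representation that preserves the cone.

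\begin{lem}\label{finite}
{\rm(a)} The restriction of $\omega_{z\xi}$ to $A$ is a trace.

{\rm(b)} If $gv\neq v$, and $\alpha\in\cV_l$ satisfies $z\alpha=0$, then $\langle\pi(g)\alpha,\xi\rangle=0$.
\end{lem}

\begin{proof}
(a) Let $\rho$ be the restriction of $\omega_{z\xi}$ to $Az$, and let ${\rm Tr}$ be the centre-valued trace of $Az$. Since ${\rm Tr}$ commutes with automorphisms, the hermitian normal functional $f=\rho-\rho\circ{\rm Tr}$ is $\mu_l$-stationary. It vanishes on the centre. There is a unique decomposition $f=f_+-f_-$ into positive functionals with $\|f\|=\|f_+\|+\|f_-\|$. Averaging over $\mu_l$ gives another such decomposition, so $f_+$ is stationary. If $e$ is the support of $f_+$, then $\sum_s\mu_l(s)f_+((z-e)^s)=0$, so that $e\leq e^s$ for all $s\in H_l$. Thus $e$ is $H_l$-invariant. As $R_v\leq H_l$, it is central, and $\|f_+\|=f(e)=0$. Similarly $f_-=0$.

(b) In this proof all functionals are restricted to $A$. We first show that vectors $\beta,\beta'$ of norm at most $1$ satisfy
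\begin{equation}\label{fidelity}
\langle\hat\omega_\beta,\hat\omega_{\beta'}\rangle\geq\tfrac12|\langle\beta,\beta'\rangle|^2.
\end{equation}
We may assume that $c=\langle\beta,\beta'\rangle$ is real. Put $t=\|\beta\|^2+\|\beta'\|^2\leq2$. Then (\ref{fidelity}) follows from
$$t-2\langle\hat\omega_\beta,\hat\omega_{\beta'}\rangle\leq\|\omega_\beta-\omega_{\beta'}\|\leq\|\beta+\beta'\|\,\|\beta-\beta'\|=\sqrt{t^2-4c^2}\leq t-c^2.$$

Assume that $\|\alpha\|\leq1$. Let $U$ be the representation of $H_l$ that implements conjugation in the standard form, so that $U(s)\hat\omega_\alpha=\hat\omega_{\pi(s)\alpha}$. For $s\in H_l$ put $\sigma_s=\omega_{\pi(g^{-1}s)\xi}$. The algebra $\pi(g)A\pi(g)^{-1}$ is generated by $\pi(R_{gv})$ and so commutes with $\pi(R_v)$. Therefore $\sigma_s$ depends only on the coset $R_vs$.

We apply Lemma \ref{average}(a) to $(H_l,\mu_l,R_v)$ with $\zeta=\hat\omega_\alpha$. Since $\hat\sigma_{w_i}$ is $\cF$-measurable, (\ref{fidelity}) and (\ref{stat}) give
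$$\EE\,\langle\eta_i,\hat\sigma_{w_i}\rangle=\EE\,\langle\hat\omega_{\pi(w_i)\alpha},\hat\sigma_{w_i}\rangle\geq\tfrac12\EE\,|\langle\pi(g^{w_i})\alpha,\xi\rangle|^2\geq\tfrac12|\langle\pi(g)\alpha,\xi\rangle|^2.$$
It is therefore enough to show that $\EE\|\eta_i\|^2\to0$.

Define $\tau_i(x)=\EE\,\langle x\eta_i,\eta_i\rangle$ for $x\in A$. By Jensen's inequality and (\ref{stat}),
$$\tau_i(x^*x)\leq\EE\,\|xU(w_i)\hat\omega_\alpha\|^2=\EE\,\omega_\alpha((x^*x)^{w_i})=\omega_\alpha(x^*x).$$
Let $\tau$ be a weak$^*$ cluster point of $(\tau_i)$. Then $0\leq\tau\leq\omega_\alpha$, so $\tau$ is normal. By Lemma \ref{average}(a), $\tau$ is invariant under conjugation by $\pi(R_v)$, and hence it is a trace on $A$. Its support is then a finite central projection, and so
$$\lim\EE\|\eta_i\|^2=\tau(1)=\tau(z)\leq\omega_\alpha(z)=0.$$
This completes the proof.
\end{proof}

For the finite part of $A$ we use Thoma's theory of characters of countable groups \cite{Th, BdH}. Each conjugation-invariant positive definite function equals $\int\chi\,d\lambda(\chi)$ for a unique finite measure $\lambda$ on the set of indecomposable characters, normalized by $\chi(1)=1$. The indecomposable characters of a direct product of two groups are products of indecomposable characters of the factors. An indecomposable character $\chi$ generates a factor representation. Hence either $\chi$ is the normalized trace of an irreducible representation of finite degree $d$, and $|\chi|^2$ has mean $d^{-2}$; or the representation has no non-zero finite-dimensional subrepresentation, and $|\chi|^2$ has mean $0$.

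\begin{proof}[Proof of Theorem {\rm\ref{pd}}]
Choose $b$ with $b^{-1/2}\leq\eps^2/2$. By Lemma \ref{rigid}(a) there is some $k$ such that all $R_v$-orbits in $Y=L_k(v)$ have at least $b$ points. Choose $j$ with $|Y|j^{-1/2}\leq\eps^2/2$. Let $n$ be so large that Lemma \ref{rigid}(b) holds for this $j$ at each vertex of $Y$. These choices do not depend on $\mu$, $\pi$, $\xi$ or $g$.

For $u\in Y$ let $p_u$ be the projection onto the space of $D_n(u)$-fixed vectors. These projections lie in $A$ and commute with each other and with $\pi(H_k)$. Their product is $p$, which commutes with $\pi(H_l)$. Order $Y$ and put
$$e_u=(1-p_u)\prod_{w<u}p_w,\qquad\alpha_u=e_uz\xi\in\cV_k,\qquad\alpha=(1-p)z\xi\in\cV_l.$$
Then $\alpha$ is the orthogonal sum of the vectors $\alpha_u$. By Lemma \ref{finite}(b), applied to $(1-z)(1-p)\xi$, it suffices to prove that $|\langle\pi(g)\alpha,\xi\rangle|\leq\eps$.

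We claim that
\begin{equation}\label{claim}
|\langle\pi(h)\alpha_u,\alpha\rangle|\leq j^{-1/2}\quad\hbox{whenever $h\in H_l$, $u\in Y$ and $hu\neq u$.}
\end{equation}
Put $w=h^{-1}u\in Y$. Since $e_u$ lies in $A$ and commutes with $\pi(R_w\times R_u)$, Lemma \ref{finite}(a) shows that $\tau(x)=\langle\pi(x)\alpha_u,\alpha_u\rangle$ is conjugation-invariant on $R_w\times R_u$. Decompose $\tau$ into indecomposable characters and let $\lambda$ be the marginal measure on the characters of $R_u$. It has mass at most $1$, so for $c\in R_w$ and $r\in R_u$ we have
$$|\tau(cr)|^2\leq\psi(r),\qquad\hbox{where}\quad\psi(r)=\int|\chi(r)|^2\,d\lambda(\chi).$$
By (\ref{stat}), the restriction of $\tau$ to $R_u$ is $\mu_k$-stationary. By uniqueness of the decomposition so is $\lambda$, and hence so is the positive definite function $\psi$. The mean of $\tau$ on $D_n(u)$ is $\|p_u\alpha_u\|^2=0$, so that $\lambda$-almost no $\chi$ is trivial on $D_n(u)$. By the choice of $n$, almost no $\chi$ comes from a representation of degree at most $j$. Therefore $\mean_{R_u}(\psi)\leq j^{-2}$. Lemmas \ref{cs} and \ref{average}(b) now give
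$$|\langle\pi(h)\alpha_u,\alpha\rangle|^4\leq\liminf\EE\,|\tau(c_ir_i)|^2\leq\lim\EE\,\psi(r_i)\leq j^{-2},$$
which proves (\ref{claim}).

It follows that each $h\in H_l$ satisfies
$$|\langle\pi(h)\alpha,\alpha\rangle|\leq|Y|j^{-1/2}+\Bigl(\sum_{u\in Y,\ hu=u}\|\alpha_u\|^2\Bigr)^{1/2}.$$
We use Lemma \ref{cs} once more, now for the vertex $v$ and the element $g$. This time $(r_i)$ is the difference sequence of $(H_l,\mu_l,R_v)$, and $c_i\in R_{g^{-1}v}$ acts trivially on $Y$. Hence
$$|\langle\pi(g)\alpha,\xi\rangle|^2\leq|Y|j^{-1/2}+\Bigl(\sum_{u\in Y}\PP(r_iu=u)\,\|\alpha_u\|^2\Bigr)^{1/2}.$$
By Lemma \ref{average}(c), the limit of the right side is at most $|Y|j^{-1/2}+b^{-1/2}\leq\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $v\in L_l$. The group $H_l$ contains a non-trivial normal subgroup of $G$. Let $m$ be an integer given by Theorem \ref{pd} for $H_l$, $v$ and $\eps/2$, and choose $j\geq4/\eps^2$. Apply Lemma \ref{rigid}(b) with $N=\rst_G(m)'$, for which $R_v=D_m(v)$. By considering permutation representations we obtain $n$ such that each subgroup of index at most $j$ in $D_m(v)$ contains $D_n(v)$.

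Let $K$ be $\mu$-stationary and write $\varphi(g)$ for the left side of (\ref{eqmain}), for all $g\in G$. Characteristic functions of subgroups are positive definite, so $\varphi$ is positive definite. It is $\mu_l$-stationary because $H_l$ normalizes $D_n(v)$. The characteristic function of $K$ has mean $1/|D_m(v):K\cap D_m(v)|$ on $D_m(v)$, and this is less than $1/j$ if $D_n(v)\not\leq K$. Write $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ and let $p$ be the projection onto the $D_m(v)$-fixed vectors. Then $\|p\xi\|^2\leq1/j$, and Theorem \ref{pd} gives $\varphi(g)\leq\eps/2+j^{-1/2}\leq\eps$ whenever $g$ moves $v$.

There are countably many pairs $(g,v)$. So almost surely each vertex $v$ moved by $K$ satisfies $D_n(v)\leq K$ for all large $n$. If $u$ lies on no ray fixed by $K$, then by K\"onig's lemma there is some $k$ such that $K$ moves every vertex of $L_k(u)$. The last assertion follows.
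\end{proof}

\begin{rem}\label{recover}
Let $K\triangleleft H\leqf G$. Then $\Fix(K)$ is closed and $H$-invariant, and so is open by Remark \ref{orbits}. For large $n$, let $X$ be the set of vertices of $L_n$ lying on no ray of $\Fix(K)$. Then $\rst_G(X)'\leq K$ by Theorem \ref{main}, while $K$ acts trivially on $T_u$ for $u\in L_n\setminus X$. This gives Theorem \ref{GW}, for all weakly branch groups. Countability is no restriction here. Indeed, suppose that $g\in K$ moves $v$, and that for each $n$ there are $a_n,b_n\in\rst_G(L_n(v))$ with $[a_n,b_n]\notin K$. We obtain a contradiction by intersecting $H$ and $K$ with a countable weakly branch subgroup containing all of these elements.
\end{rem}

Theorem \ref{main} also gives information about individual subgroups, by passage to a stationary limit as in \cite{FG}.

\begin{cor}\label{single}
Let $G$ be a finitely generated branch group and $\mu$ a non-degenerate probability measure on $G$. Given $g\neq1$ and $\eps>0$, there is an integer $n$ with the following property\/$:$ if $K\leq G$ and $\mu^{*i}\{s\mid g^s\in K\}\geq\eps$ for some $i\geq n$, then $\rst_G(u)'\leq K$ for some $u\in L_n$.
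\end{cor}

\begin{proof}
Let $Z_n$ be the set of subgroups containing no $\rst_G(u)'$ with $u\in L_n$. These sets are invariant and decreasing. Francoeur \cite[Corollary A.5]{CL} proved that all normal subgroups of $G$ are finitely generated. So each $\rst_G(u)'$ is finitely generated, and $Z_n$ is closed in the compact space $\{0,1\}^G$.

Suppose that for each $n$ the assertion fails for some $K_n\in Z_n$ and $i_n\geq n$. Let $\nu$ be a weak$^*$ cluster point of the measures $\mu^{*i_n}*\delta_{K_n}$. It is concentrated on $\bigcap Z_n$, and $\nu\{K\mid g\in K\}\geq\eps$. Choose $d\geq1$ with $\mu^{*d}(1)>0$. Then $\|\mu^{*(i+d)}-\mu^{*i}\|_1\to0$, as for any lazy random walk, and so $\mu^{*d}*\nu=\nu$. The measure $d^{-1}\sum_{i=0}^{d-1}\mu^{*i}*\nu$ is therefore $\mu$-stationary. It is concentrated on $\bigcap Z_n$ and gives positive mass to $\{K\mid g\in K\}$, contrary to Theorem \ref{main}.
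\end{proof}

A subgroup is {\em confined} if some finite set $P\subseteq G\setminus\{1\}$ meets all of its conjugates. In that case, for each $i$, some $g\in P$ satisfies the inequality above with $\eps=1/|P|$. Thus for finitely generated branch groups the conclusion of \cite[Corollary 5.6]{LM} requires only a positive proportion of the conjugates to meet $P$.

A {\em $\mu$-boundary} $(Z,\nu)$ is an equivariant quotient of the Poisson boundary of $(G,\mu)$. We need only the fact that a set $E\subseteq Z$ is null or conull if the harmonic function $g\mapsto\nu(g^{-1}E)$ is constant. We also note that {\em bounded harmonic functions on a virtually abelian group are constant}, for every non-degenerate measure. For abelian groups this is the Choquet--Deny theorem \cite{CD}. In general Lemma \ref{hit} then shows that such a function takes finitely many values, and the maximum principle applies.

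\begin{cor}\label{free}
Let $\mu$ be a non-degenerate probability measure on a countable weakly branch group $G$. Then each faithful $\mu$-boundary is essentially free. If $G$ is branch, then each non-trivial $\mu$-boundary is essentially free.
\end{cor}

\begin{proof}
The stabilizer of a random point is a stationary random subgroup. If the action is not essentially free, then by Theorem \ref{main} the set $E$ of fixed points of some $\rst_G(u)'$ has positive measure, where $u\in L_n$, say. As $E$ has finitely many translates, $g\mapsto\nu(g^{-1}E)$ is constant by the maximum principle. So $E$ is conull and $\rst_G(n)'$ acts trivially. If $G$ is branch then $G/\rst_G(n)'$ is virtually abelian, and so the boundary is trivial.
\end{proof}

\section{An application: stationarity and invariance}\label{application}

Throughout the proof of Theorem \ref{stiff}, the symbols $G$, $H$ and $\mu$ are as in its statement. The law of a random closed set $F\subseteq\partial T$ is determined by the laws of the sets $F_n$ of vertices of $L_n$ lying on rays of $F$. Stationary measures on finite $H$-sets are invariant. So if the law of $F$ is $\mu$-stationary, then it is invariant under the closure of $H$ in the automorphism group of $T$. This closure is open in the closure of $G$, and so it contains $G_n$ for all large $n$.

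\begin{lem}\label{germs}
Suppose that $G$ satisfies {\rm(i)} or {\rm(ii)} of Theorem {\rm\ref{stiff}}. Let $F$ be a $\mu$-stationary random closed subset of $\partial T$ and let $g\in G$. Almost surely, if $F\subseteq\Fix(g)$ then $F$ lies in the interior of $\Fix(g)$.
\end{lem}

\begin{proof}
Let $\eps_n$ be the probability that $g$ fixes $F_n$ pointwise but $F\not\subseteq\Fix(g)$. Then $\eps_n\to0$. If $n$ is large and $h\in G_n$, then $hF$ has the same law as $F$, and $(hF)_n=F_n$. Therefore
\begin{equation}\label{move}
\PP\bigl(F\subseteq\Fix(g)\ \hbox{and}\ hF\not\subseteq\Fix(g)\bigr)\leq\eps_n.
\end{equation}

Suppose that (i) holds, and let $x$ be a boundary point of $\Fix(g)$. By Remark \ref{orbits}, for each $n$ some $h\in G_n$ moves $x$ out of $\Fix(g)$. So $\PP(x\in F\subseteq\Fix(g))=0$ by (\ref{move}). We sum over the countably many points $x$.

Suppose that (ii) holds, and let $B\leqf G$ be the subgroup mentioned before Theorem \ref{stiff}. If $f$ is a section of $g$, then by Remark \ref{orbits} each boundary point of $\Fix(f)$ is moved out of $\Fix(f)$ by some element of $B$. By compactness, and since $g$ has finitely many sections, these elements can all be taken from one finite set $B_0$. For $b\in B_0$ let $b^{(n)}\in G_n$ have all of its sections at $L_n$ equal to $b$. Each boundary point of $\Fix(g)$ is then moved out of $\Fix(g)$ by some $b^{(n)}$. By (\ref{move}), the exceptional event has probability at most $|B_0|\eps_n$ for all large $n$.
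\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{stiff}}]
For a finite set $S\subseteq G$, let $X_n(S)$ be the set of vertices of $L_n$ lying on rays moved by elements of $S$, and put $W_n(S)=\rst_G(X_n(S))'$. These groups decrease with $n$ and are normalized by $S$. The group $\rst_G(n)'$ is the direct product of $W_n(S)$ and a group that centralizes $S$.

(a) Let $E_n$ be the set of subgroups containing both $S$ and $W_n(S)$. By the last remark, $E_n$ is invariant under conjugation by $\rst_G(n)'$. Thus the bounded harmonic function $s\mapsto\PP(sKs^{-1}\in E_n)$ factors through the virtually abelian group $H/(H\cap\rst_G(n)')$, and so it is constant.

If $K\in E_n$ then no ray of $\Fix(K)$ passes through $X_n(S)$, by Lemma \ref{rigid}, and so $S\subseteq K^0$. Conversely, if $S\subseteq K^0$ then for some $k$ no ray of $\Fix(K)$ passes through $X_k(S)$. By Theorem \ref{main} we then have $K\in E_n$ for large $n$, almost surely. The same holds for the conjugates of $K$. Letting $n\to\infty$, we find that $\PP(S\subseteq sK^0s^{-1})$ is independent of $s\in H$. These probabilities, as $S$ varies, determine the law of $sK^0s^{-1}$.

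(b) If $K$ is stationary then Lemma \ref{germs}, applied to $\Fix(K)$, shows that $K=K^0$ almost surely. So the law of $K$ is invariant by (a).

Let $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$ be stationary, with $\|\xi\|=1$. We use projections onto the fixed vectors of rigid stabilizers, as in \cite{DG}. Let $q_v$ be the supremum over $n$ of the projections onto the $D_n(v)$-fixed vectors. Each $q_v$ is the product of the $q_u$ over the children $u$ of $v$. Hence the $q_v$ all commute, and moreover $\pi(h)q_v\pi(h)^{-1}=q_{hv}$. Their joint distribution in the state $\omega_\xi$ therefore defines a stationary random closed set $F$, whose rays pass through exactly those $v$ at which $q_v$ takes the value $0$.

Fix $g\in G$ and list the vertices that it moves as $v_1,v_2,\dots$. Theorem \ref{pd}, applied to $H_k$, shows that $\langle\pi(g)(1-q_{v_i})\alpha,\beta\rangle=0$ whenever $\alpha=\beta\in\cV_k$. By polarization this holds for all $\alpha,\beta\in\cV_k$. Taking $\alpha=q_{v_1}\cdots q_{v_{i-1}}\xi$ and $\beta=\xi$, with $k$ large, and summing over $i$, we obtain
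$$\varphi(g)=\omega_\xi(\pi(g)q),\qquad\hbox{where}\quad q=\prod_iq_{v_i}.$$
The projection $q$ corresponds to the event $F\subseteq\Fix(g)$. Let $e_n(g)$ be the projection onto the $W_n(\{g\})$-fixed vectors. These projections increase to $\sup_k\prod_{v\in X_k(\{g\})}q_v$, which corresponds to the event that $F$ lies in the interior of $\Fix(g)$. By Lemma \ref{germs} we have $e_n(g)\xi\to q\xi$. Thus
$$\varphi(g)=\lim_n\omega_\xi(x_n(g)),\qquad\hbox{where}\quad x_n(g)=\pi(g)e_n(g)=e_n(g)\pi(g).$$
Now $x_n(g^s)=x_n(g)^s$, and by the first paragraph $x_n(g)$ commutes with $\pi(\rst_G(n)')$. As in (a), the bounded harmonic function $s\mapsto\omega_\xi(x_n(g)^s)$ on $H$ is constant. Hence $\varphi(g^s)=\varphi(g)$ for all $s\in H$.
\end{proof}

By Theorem \ref{stiff}(a), a failure of invariance must come from elements of $K$ with non-trivial germs on $\Fix(K)$. We produce such germs by modifying constructions of Neumann \cite{Ne} and Segal \cite{Se}, so that the generators are directed along a set of rays of positive measure.

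\begin{proof}[Proof of Theorem {\rm\ref{example}}]
Thompson's group $V$ is finitely generated and simple and contains $\Alt(5)$; see \cite{CFP}. So it is generated by finitely many conjugates of $\Alt(5)$, and it is a quotient of a free product $P$ of finitely many copies of $\Alt(5)$. The group $P$ is perfect and residually finite. It acts through $V$ on the Cantor set $Y$. This action preserves no probability measure, and each clopen subset of $Y$ is the set $Y^r$ of fixed points of some $r\in P$.

The group $\Delta=\langle x,y\mid x^2,y^3,(xy)^7\rangle$ is perfect, and by Conder's theorem \cite{Co} it maps onto $\Alt(m)$ for all $m\geq168$. Choose integers $m_n\geq168$ with $\sum1/m_n<\infty$, epimorphisms $a_n\colon\Delta\to\Alt(m_n)$, and homomorphisms $b_n\colon P\to\Alt(m_n)$ such that each non-trivial element of $P$ survives under infinitely many $b_n$.

Let $T^{(n)}$ be the tree of finite words $x_nx_{n+1}\cdots$ with $1\leq x_i\leq m_i$, and let $A_n=\Alt(m_n)$ act on the first letter. For $q=(t,r)\in Q=\Delta\times P$, define automorphisms $q^{(n)}$ of the trees $T^{(n)}$ recursively: $q^{(n)}$ fixes the first layer, and its sections there are
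$$\bigl(1,\ a_{n+1}(t),\ b_{n+1}(r),\ q^{(n+1)},\ \dots,\ q^{(n+1)}\bigr).$$
Each map $q\mapsto q^{(n)}$ is a homomorphism. So $\Gamma_n=\langle A_n,Q^{(n)}\rangle$ is a finitely generated perfect subgroup of $\Gamma_{n+1}\wr A_n$.

We claim that these two groups are equal. Let $N_j$ be the group of elements of $\Gamma_n$ that fix the first layer and have trivial section at $j$. Since $A_n$ is $2$-transitive, the $i$th projection of $N_j$ contains $A_{n+1}$ and $Q^{(n+1)}$ whenever $i\neq j$, and so it equals $\Gamma_{n+1}$. The iterated commutator of the groups $N_j$ with $j\neq i$ lies in their intersection. Its $i$th projection is $\Gamma_{n+1}$, because this group is perfect, and the claim follows. Thus $G=\Gamma_0$ is a branch group on $T=T^{(0)}$, and each $\rst_G(n)$ is a direct power of $\Gamma_n$ and hence perfect. By Grigorchuk's theorem $G$ is just infinite.

Let $\lambda$ be the uniform measure on $\partial T$. Let $C$ be the set of rays all of whose letters exceed $3$, and $\Omega$ the set of rays all but finitely many of whose letters exceed $3$. Then $\lambda(C)>0$ and $\lambda(\Omega)=1$. The generators change only finitely many letters of each ray, so $\Omega$ is $G$-invariant.

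For $g\in G$ and $x\in\Omega$ there is some $q\in Q$ such that the section of $g$ at the $n$th vertex of $x$ is $q^{(n)}$ for all large $n$. It suffices to check this for generators. The element $q$ serves if $g=q^{(0)}$ and $x\in C$, and the identity serves in all other cases. By the choice of the maps $b_n$, the $P$-component $c(g,x)$ of $q$ is uniquely determined. We have $c(gh,x)=c(g,hx)c(h,x)$, and each $c(g,\cdot)$ is a Borel function with finitely many values. Hence $G$ acts on $\Omega\times Y$ by
$$g(x,y)=(gx,\ c(g,x)y).$$

The probability measures on $\partial T\times Y$ with first marginal $\lambda$ form a non-empty weak$^*$ compact convex set. Each $g\in G$ acts continuously on this set, because the level sets of $c(g,\cdot)$ can be approximated in $\lambda$-measure by clopen sets. By the Markov--Kakutani theorem the set contains a $\mu$-stationary measure $\kappa$, for any given $\mu$. The stabilizer $K$ of a point with law $\kappa$ is a stationary random subgroup, and $\varphi(g)=\PP(g\in K)$ is a stationary positive definite function.

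It remains to show that $\varphi$ is not conjugation-invariant. The group $P^{(0)}$ fixes $C$ pointwise, and for $r\in P$ we have
$$\varphi(r^{(0)})=\kappa(C\times Y^r)+\lambda\bigl(\Fix(r^{(0)})\setminus C\bigr).$$
The second term is a class function on $P$. If $\varphi$ were invariant, the first term would be one too. Since each clopen set has the form $Y^r$, the measure $E\mapsto\kappa(C\times E)/\lambda(C)$ would then be a $P$-invariant probability measure on $Y$. No such measure exists. So neither $\varphi$ nor the law of $K$ is invariant.
\end{proof}

\end{document}
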